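\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\mL}{\mathcal L}
\newcommand{\mT}{\mathcal T}
\newcommand{\mC}{\mathcal C}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator*{\slim}{s-lim}
\setlist[enumerate]{label=(\alph*),itemsep=0mm}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
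\title{Heat flux in recurrent quasifree fermionic\\ right mover/left mover systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the heat flux in the right mover/left mover states of an infinite quasifree fermionic chain, gauge-invariant or not, assuming only that its two halves are coupled by a trace class operator and that the Hamiltonian recurs under translations. This includes periodic chains, almost periodic chains with sufficiently decaying couplings, and almost all realizations of stationary random chains, of finite or infinite range and of any spectral type. The flux is an explicit integral of the multiplicity of the absolutely continuous spectrum, and the entropy production is strictly positive exactly when this spectrum is present. In particular, Aschbacher's formula for translation invariant chains holds without his conditions on the range and on the asymptotic velocity. We also show that the nonequilibrium steady state can fail to be unique, although its flux always is, and that the trace class cannot be replaced by a larger Schatten class.
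\end{abstract}

\section{Introduction}

A finite quantum system placed between two infinite reservoirs at different temperatures is expected to settle into a state which carries a steady flow of heat. In the operator algebraic description of infinite systems, these nonequilibrium steady states (NESSs) were defined by Ruelle \cite{Ruelle} as limit points of time averages. One then wants to know the value of the heat flux and, above all, whether it is different from zero. For quasifree fermions, both questions can be asked on the 1-particle Hilbert space. For the XY chain, the NESS was constructed in \cite{AH,AP}.

In \cite{A}, Aschbacher introduced the class of right mover/left mover (R/L mover) states for general selfdual Hamiltonians $H$ on the line $\Z$. The heat flux $J$ is defined there whenever the coupling $H_{LR}$ between the reservoirs is of trace class and $H$ has no singular continuous spectrum. The main theorem of \cite[Section 6]{A} states that
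\begin{equation}\label{old}
J=\frac12\int_{-\pi}^{\pi}\frac{\rd k}{2\pi}\,e(k)\,|e'(k)|\,\Delta(e(k)),
\qquad
\Delta(E):=\rho(\beta_RE)-\rho(\beta_LE),
\end{equation}
where $e$ is the upper band function, $\rho$ the Fermi function, and $\beta_L,\beta_R$ are the inverse temperatures. Strict positivity of the entropy production follows. The theorem requires that $H$ be translation invariant, that its range not exceed the size of the sample, and that $0$ not be an eigenvalue of the asymptotic velocity.

Without translation invariance, the flux is given by the Landauer-B\"uttiker formula, proved in \cite{AJPP,Nenciu} and extended in \cite{CNWZ}. In these works the coupled Hamiltonian has no singular continuous spectrum. Bruneau, Jak\v si\'c, and Pillet \cite[Section 1.1]{BJP} point out that both the existence of the limiting state and the validity of the formula are open without this hypothesis. Moreover, the formula contains a transmission function which has yet to be computed, and which may vanish. For the isotropic XY chain with nearest neighbor couplings, where $H$ reduces to a Jacobi matrix, this can be done in the ergodic and in the almost periodic case by combining \cite{JLP,BRS} with the theorems of Kotani \cite{Kotani} and Remling \cite{Remling}. For block Jacobi matrices, there are the ergodic theory of \cite{KS}, the constancy of the absolutely continuous components over minimal systems \cite{OC} (after \cite{LS}), and recent versions of Remling's theorem on the spectrum of full multiplicity \cite{Acharya,CF}. For infinite range, a Kotani theory has been obtained for a special class of quasiperiodic operators \cite{GJY}.

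In this paper, we replace translation invariance by recurrence: some translates of $H$ far to the right, and some far to the left, have to approach $H$, with convergence of the coupling in trace norm. We make no hypothesis on the range, the velocity, or the spectrum. Our main result (Theorem \ref{thm:main}) is that, in every R/L mover state and in every NESS,
\begin{equation}\label{new}
J=\frac1{8\pi}\int_\R\rd E\;E\,\Delta(E)\,m(E),
\end{equation}
where $m$ is the multiplicity function of the absolutely continuous part of $H$. Hence, heat flows if and only if $H$ has some absolutely continuous spectrum (Theorem \ref{thm:pos}). For translation invariant $H$, \eqref{new} reduces to \eqref{old}, which therefore holds under the sole condition $H_{LR}\in\mL^1$. Along the way, we settle the two questions from \cite{BJP} in our setting. The Landauer-B\"uttiker formula always holds, but the time averaged state need not converge.

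The main step is to show that a recurrent chain reflects no wave, whatever the number of open channels. We fill the right moving channels with a beam emitted during all positive times and observe it from far away. In the limit, this gives a stationary state of the limiting Hamiltonian which obeys the Pauli principle and carries one full unit of current per channel. This is possible only if transmission is perfect. The argument uses neither transfer matrices nor Weyl functions. Its tools are the asymptotic projections of Davies and Simon \cite{DS} and a trace formula for commutators.

\medskip
The paper is organized as follows.

{\it Section \ref{sec:sys} (Infinite fermionic systems)}\, We fix the selfdual setting and the class of Hamiltonians.

{\it Section \ref{sec:RL} (Right mover/left mover states)}\, We define these states for arbitrary spectral type and derive bounds on the transmission function.

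{\it Section \ref{sec:ness} (Nonequilibrium steady states)}\, We show that each NESS is an R/L mover state and that there can be more than one.

{\it Section \ref{sec:rec} (Recurrence)}\, We prove that recurrent Hamiltonians are reflectionless.

{\it Section \ref{sec:flux} (Heat flux)}\, We prove the main theorem, give examples, characterize strict positivity, and show that the hypotheses are sharp in the Schatten scale.

{\it Appendix \ref{app:spec} (Spectral theory)}\, This appendix contains the trace formula.

{\it Appendix \ref{app:mmo} (Matrix multiplication operators)}\, We compute $m$ for periodic Hamiltonians.

\section{Infinite fermionic systems}\label{sec:sys}

In this section, we recall the framework of \cite{A}, which goes back to Araki \cite{Araki}. Scalar products are antilinear in the first argument. We write $\mL$ for the bounded operators and $\mL^p$ for the Schatten classes, with norms $\|\cdot\|_p$. For selfadjoint $H$, the projection onto the absolutely continuous subspace is $1_{ac}(H)$, and $1_s(H):=1-1_{ac}(H)$.

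\begin{definition}[Observables, dynamics, states]\leavevmode
\begin{enumerate}
\item Let $\fh:=\ell^2(\Z)$ and $\fH:=\fh\oplus\fh=\ell^2(\Z,\C^2)$. Let $\zeta$ be complex conjugation on $\fh$ and $\Gamma(f_1\oplus f_2):=\zeta f_2\oplus\zeta f_1$. The right translation is $(\theta f)(x):=f(x-1)$, and $\Theta:=\theta\oplus\theta$.
\item The observables form the CAR algebra $\fA$ over $\fh$, generated by $B(f_1\oplus f_2):=a^*(f_1)+a(\zeta f_2)$. The continuous linear map $b:\mL^1(\fH)\to\fA$ is determined by $b((F,\cdot)G):=B(G)B^*(F)$.
\item A Hamiltonian is a selfadjoint $H\in\mL(\fH)$ with $\Gamma H\Gamma=-H$. It generates the dynamics $\tau^t(B(F)):=B(\e^{\ii tH}F)$.
\item The 2-point operator $T$ of a state $\omega$ is defined by $\omega(B^*(F)B(G))=(F,TG)$.
\end{enumerate}
\end{definition}

A 2-point operator satisfies $0\le T\le1$ and $\Gamma T\Gamma=1-T$, and each such $T$ belongs to a unique quasifree state. The relations $\{B^*(F),B(G)\}=(F,G)1$ give
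\begin{equation}\label{bA}
\omega(b(A))=\tr((1-T)A),\qquad A\in\mL^1(\fH).
\end{equation}
Every selfadjoint $h\in\mL(\fh)$ yields the Hamiltonian $h\oplus(-\zeta h\zeta)$, which we call the doubling of $h$. The entries of $A\in\mL(\fH)$ are denoted by $A(x,y)\in\C^{2\times2}$.

Fix integers $x_L\le x_R$. Let $Q_L$, $Q_S$, and $Q_R$ be the projections of $\fH$ onto the sites $x<x_L$, $x_L\le x\le x_R$, and $x>x_R$, and put $A_\kappa:=Q_\kappa AQ_\kappa$ and $A_{LR}:=Q_LAQ_R$.

\begin{definition}[Admissible Hamiltonian]
A Hamiltonian $H$ is called admissible if $H_{LR}\in\mL^1(\fH)$. Its current operator is $I_H:=\ii[Q_R,H]$.
\end{definition}

Since $Q_S$ has finite rank, $H$ is admissible if and only if $I_H\in\mL^1(\fH)$, and this does not depend on $x_L,x_R$.

\section{Right mover/left mover states}\label{sec:RL}

In this section, $H$ is admissible. We use the notation of Appendix \ref{app:spec}. In particular, $\mu^\pm$ are the wave morphisms \eqref{mu}, $m$ is the absolutely continuous multiplicity function, and $A(E)$ is the fiber at energy $E$ of an operator $A$ which commutes with $H$. Statements about fibers hold for Lebesgue almost every $E$.

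\begin{definition}[Asymptotic projections]
For $\kappa\in\{L,R\}$, we set
\[
P_\kappa^\pm:=\mu^\pm(Q_\kappa)=\slim_{t\to\pm\infty}\e^{-\ii tH}Q_\kappa\e^{\ii tH}1_{ac}(H),
\qquad D:=P_R^+-P_R^-.
\]
The channel numbers $m_\kappa$, the transmission function $\mT$, and the capacity $\mC$ are
\[
m_\kappa(E):=\operatorname{rank}P_\kappa^+(E),\qquad
\mT(E):=\tr(P_R^+P_L^-P_R^+)(E),\qquad
\mC(E):=\tfrac12\|D(E)\|_1.
\]
When needed, we indicate the Hamiltonian by a subscript.
\end{definition}

As $\mu^\pm$ are $*$-homomorphisms which annihilate $Q_S$, the $P_\kappa^\pm$ are orthogonal projections commuting with $H$, and $P_L^\pm+P_R^\pm=1_{ac}(H)$. Thus $m=m_L+m_R$ and $-D=P_L^+-P_L^-$.

\begin{proposition}[Transmission]\label{prop:T}\leavevmode
\begin{enumerate}
\item We have $\int\rd E\,\mC(E)\le\pi\|I_H\|_1$ and $\tr D(E)=0$. Hence, the positive and the negative part of $D(E)$ both have trace $\mC(E)$.
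\item $\mT=\tr(P_R^+D)=-\tr(P_L^+D)=\tr(P_L^+P_R^-P_L^+)$ on the fibers.
\item $0\le\mT\le\mC\le\min\{m_L,m_R\}$.
\item If $\mC(E)=m_\kappa(E)$, then $P_\kappa^+(E)P_\kappa^-(E)=0$ and $\mT(E)=m_\kappa(E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The bound is Lemma \ref{lem:trace} (a) for $A=Q_R$. For $n\ge0$, the operator $\ii[Q_R,H^{n+1}]=\sum_{j=0}^nH^jI_HH^{n-j}$ is of trace class and off-diagonal with respect to $Q_R$. Hence $\tr(H^nI_H)=0$. By Lemma \ref{lem:trace}, all moments of the integrable and compactly supported function $\tr D(E)$ vanish, and so does the function.

(b) We have $P_R^+DP_R^+=P_R^+P_L^-P_R^+$ and $-P_L^+DP_L^+=P_L^+P_R^-P_L^+$. The two traces agree by (a).

(c), (d) We work in one fiber. The bounds $0\le\mT\le\mC$ follow from (a) and (b). Suppose that $m_R<\infty$ and put $\Pi:=1_{(0,\infty)}(D)$. Since $\mC=\tr(\Pi D\Pi)$,
\[
m_R-\mC=\tr((1-\Pi)P_R^+(1-\Pi))+\tr(\Pi P_R^-\Pi)\ge0.
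\]
If equality holds, then $P_R^+=P_R^+\Pi$ and $\Pi P_R^-=0$. This gives $P_R^+P_R^-=0$ and $\mT=m_R$. For $\kappa=L$, replace $D$ by $-D=P_L^+-P_L^-$.
\end{proof}

A Fermi function is a Borel function $\rho:\R\to[0,1]$ with $\rho(x)+\rho(-x)=1$. We fix such a function and $\beta_L,\beta_R\in\R$, and we define $\Delta$ as in \eqref{old}. Note that $E\Delta(E)$ is even.

\begin{definition}[R/L mover state]\label{def:RL}
A state is called an R/L mover state if its 2-point operator $T$ commutes with $H$ and satisfies
\begin{equation}\label{RL}
T1_{ac}(H)=\rho(\beta_LH)P_L^++\rho(\beta_RH)P_R^+.
\end{equation}
\end{definition}

\begin{remark}
The R/L mover states of \cite[Section 3]{A} have these two properties. In contrast to \cite{A}, we allow singular continuous spectrum and do not prescribe $T$ on the singular subspace.
\end{remark}

\section{Nonequilibrium steady states}\label{sec:ness}

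In this section, we relate Definition \ref{def:RL} to the large time behavior of a decoupled initial state.

\begin{definition}[NESS]
Let $H$ be admissible, $H_0:=H_L+H_S+H_R$, and $\beta_S\in\R$. Let $\omega_0$ be the quasifree state with 2-point operator $T_0:=\sum_{\kappa\in\{L,S,R\}}Q_\kappa\,\rho(\beta_\kappa H_0)$. A NESS is a weak-$*$ limit point for $t\to\infty$ of
\[
\bar\omega_t:=\frac1t\int_0^t\rd s\;\omega_0\circ\tau^s.
\]
\end{definition}

By compactness, there is at least one NESS, and $\bar\omega_t$ converges if and only if there is exactly one.

\begin{thm}[NESS]\label{thm:ness}
Every NESS is an R/L mover state.
\end{thm}

\begin{proof}
A NESS is invariant under $\tau$, so its 2-point operator $T$ commutes with $H$. Moreover, $T$ is a weak limit point of the time averages of $\e^{-\ii tH}T_0\e^{\ii tH}$. Since $H-H_0\in\mL^1$, Theorem \ref{thm:pearson} provides the wave operator $W:=\slim_{t\to\infty}\e^{-\ii tH_0}\e^{\ii tH}1_{ac}(H)$. For bounded Borel $\chi$ and $F\in\ran1_{ac}(H)$, we get
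\[
\lim_{t\to\infty}\|(\chi(H_0)-\chi(H))\e^{\ii tH}F\|=\|\chi(H_0)WF-W\chi(H)F\|=0.
\]
Therefore, $\e^{-\ii tH}T_0\e^{\ii tH}F$ converges to $\sum_\kappa\mu^+(Q_\kappa)\rho(\beta_\kappa H)F$, which proves \eqref{RL}.
\end{proof}

In the absence of singular continuous spectrum, the NESS is unique \cite[Section 4]{A}. We now show that this hypothesis cannot be dropped. Example (a) below belongs to the class of models considered in \cite{BJP}. It is a Baire category argument in the spirit of \cite{Simon}.

\begin{proposition}[Nonuniqueness]\label{prop:nonunique}
Let $\rho(x)=(1+\e^{-x})^{-1}$ and $\beta_L<\beta_R$. Each of the following classes contains an admissible Hamiltonian with more than one NESS:
\begin{enumerate}
\item the doublings of Jacobi matrices with nonvanishing off-diagonal entries,
\item the translation invariant Hamiltonians whose entries decay faster than any power.
\end{enumerate}
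\end{proposition}

\begin{proof}
Let $q_n^\pm$ project onto the sites with $\pm x\ge n$. We will construct $h\ge1$ and a unit vector $f\in\fh$ such that, for both signs and all $n\in\N$,
\begin{equation}\label{osc}
\liminf_{t\to\infty}\frac1t\int_0^t\rd s\;\|(1-q_n^\pm)\e^{\ii sh}f\|^2=0.
\end{equation}
This suffices. Indeed, let $H$ be the doubling of $h$ and $F:=f\oplus0$. As $\rho$ is continuous and $H-H_0$ is compact, $(T_0-\rho(\beta_RH))Q_R$ is compact. So $\|(T_0-\rho(\beta_RH))q_n^+\|\to0$, and \eqref{osc} shows that $(f,\rho(\beta_Rh)f)$ is a limit point of $\bar\omega_t(B^*(F)B(F))$. In the same way, $(f,\rho(\beta_Lh)f)$ is a limit point. These numbers differ because $h\ge1$.

(a) For $a\in[0,1]^\Z$, let $(h_ag)(x):=3g(x)+a_xg(x+1)+a_{x-1}g(x-1)$, and take $f:=\delta_0$. Let $U_n^\pm$ be the set of those $a$ for which the average in \eqref{osc} is less than $1/n$ for some $t>n$. It is open in the product topology. To see that $U_n^+$ is dense, choose $a_x>0$ arbitrarily for $|x|\le N$, and put $a_x=1$ for $x>N$ and $a_x=0$ for $x<-N$. Then $f$ evolves under a Jacobi matrix on the half-line $x\ge-N$. This matrix has no eigenvalue, since its spectrum lies in $[1,5]$ and, for $|E|\le2$, no nonzero solution of $g(x+1)+g(x-1)=Eg(x)$ is square-summable at $+\infty$. By Wiener's theorem, the average in \eqref{osc} tends to $0$. The sets $U_n^-$ are dense by symmetry. Baire's theorem gives an $a$ which lies in all $U_n^\pm$ and has no zero entry, and \eqref{osc} follows.

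(b) We identify $\fh$ with $L^2([-\pi,\pi],\rd k/2\pi)$ by $\delta_x\mapsto\e^{\ii kx}$. As $s\to\infty$, we have $\|(1-q_n^\pm)\e^{\pm\ii sk}\varphi\|\to0$, uniformly for $\varphi$ in compact sets. This is clear for integer $s$, and the fractional part of $s$ can be absorbed into $\varphi$.

Starting from $K_0:=[-1,1]$, we construct decreasing sets $K_n$, each a finite union of disjoint compact intervals. Given $K_{n-1}$, let $\mathcal F_n$ be the compact set of functions which vanish off $K_{n-1}$ and are a constant of modulus one on each of its intervals. We make three choices in turn.
\begin{itemize}[itemsep=0mm]
\item Choose $s_n\ge n$ with $\|(1-q_n^\pm)\e^{\pm\ii sk}\varphi\|\le1/n$ for all $s\ge s_n/n$ and $\varphi\in\mathcal F_n$.
\item Choose $K_n\subseteq K_{n-1}$ with $|K_{n-1}\setminus K_n|\le2^{-n}$, and a smooth real periodic function $g_n$ which is constant on each interval of $K_n$ and satisfies $|g_n(k)-(-1)^nk|\le1/(ns_n)$ on $K_0$. A fine staircase with short smoothed steps will do.
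\item Choose $\varepsilon_n\in(0,1]$ with $\varepsilon_n\|g_n\|_{C^n}\le2^{-n}\min\{1,\varepsilon_1/s_1,\dots,\varepsilon_{n-1}/s_{n-1}\}$.
\end{itemize}
Let $h$ be multiplication by the smooth function $u:=2+\sum_n\varepsilon_ng_n\ge1$. The set $K:=\bigcap_nK_n$ has measure at least $1$, and we let $f$ be a multiple of $1_K$. Put $t_n:=s_n/\varepsilon_n$. For $t\in[t_n/n,t_n]$, the function $tu(k)-(-1)^n\varepsilon_ntk$ differs on $K_{n-1}$ by at most $1/n+2^{-n}$ from a function which is constant on each interval of $K_{n-1}$. Also, $|K_{n-1}\setminus K|\le2^{1-n}$. Hence, uniformly in these $t$, the vector $\e^{\ii tu}1_K$ is within $o(1)$ of $\e^{(-1)^n\ii\varepsilon_ntk}\varphi$ for some $\varphi\in\mathcal F_n$. Since $\varepsilon_nt\ge s_n/n$, we obtain \eqref{osc} along $t_{2n}$ for the upper sign and along $t_{2n+1}$ for the lower one. Admissibility follows from \eqref{rows} below.
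\end{proof}

\section{Recurrence}\label{sec:rec}

In this section, we introduce the substitute for translation invariance and compute the transmission function. For $A\in\mL(\fH)$ and $n\in\Z$, we write $A^{(n)}:=\Theta^{-n}A\Theta^n$, so that $A^{(n)}(x,y)=A(x+n,y+n)$.

\begin{definition}[Recurrence]\label{def:rec}
Let $H$, $H'$, and $H_j$ be admissible.
\begin{enumerate}
\item We write $H_j\to H'$ if $H_j$ converges strongly to $H'$ and $\|(H_j-H')_{LR}\|_1\to0$.
\item $H'$ is a right limit of $H$ if $H^{(n_j)}\to H'$ for some sequence $n_j\to+\infty$, and a left limit if this holds for some sequence $n_j\to-\infty$.
\item $H$ is recurrent if it is both a right and a left limit of itself.
\end{enumerate}
\end{definition}

As $Q_S$ has finite rank, $H_j\to H'$ implies $\|I_{H_j}-I_{H'}\|_1\to0$.

\begin{proposition}[Recurrent Hamiltonians]\label{prop:classes}\leavevmode
\begin{enumerate}
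\item Every admissible Hamiltonian with $[H,\Theta^d]=0$ for some $d\in\N$ is recurrent.
\item Let $\phi$ be a minimal homeomorphism of a compact metric space $\Omega$. Let $A_l:\Omega\to\C^{2\times2}$ be continuous, with $\|A_l(\xi)\|\le c\,(1+|l|)^{-\alpha}$ for some $\alpha>3/2$. Let $H_*$ be admissible and translation invariant, and let $H_\xi$, $\xi\in\Omega$, be Hamiltonians with
\[
H_\xi(x+l,x)=H_*(x+l,x)+A_l(\phi^x\xi).
\]
Then each $H_\xi$ is admissible, and it is a right and a left limit of each $H_{\xi'}$. In particular, it is recurrent.
\item Let $\phi$ be an invertible measure preserving map of a probability space. Let $H_\xi$ be almost surely an admissible Hamiltonian, with measurable entries and with $H_{\phi\xi}=H_\xi^{(1)}$. Then $H_\xi$ is almost surely recurrent.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is obvious.

(b) Writing $A_{LR}$ as the sum of its rows, which have rank one, we get
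\begin{equation}\label{rows}
\|A_{LR}\|_1\le2\sum_{x<x_L}\Big(\sum_{y>x_R}\|A(x,y)\|^2\Big)^{1/2}.
\end{equation}
The right hand side is finite if $\|A(x,y)\|\le c\,(1+|x-y|)^{-\alpha}$. By dominated convergence, $\xi_j\to\xi$ thus implies $H_{\xi_j}\to H_\xi$. By minimality, $\xi$ is a limit of $\phi^{n_j}\xi'$ along some $n_j\to+\infty$, and also along some $n_j\to-\infty$.

(c) Let $Z(\xi)$ consist of the images under $H_\xi$ of the standard basis vectors and of the operator $(H_\xi)_{LR}$. Then $Z$ takes values in the separable metrizable space $\fH^\N\times\mL^1(\fH)$. It is measurable, because the Borel sets of this space are generated by the matrix entries. Apply Poincar\'e's recurrence theorem, for $\phi$ and $\phi^{-1}$, to the preimages of a countable base. Almost surely, $Z(\phi^{n_j}\xi)\to Z(\xi)$ along some $n_j\to+\infty$ and along some $n_j\to-\infty$. Since $\|H_\xi^{(n)}\|=\|H_\xi\|$, this is the required convergence.
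\end{proof}

Part (b) covers all Hamiltonians with this decay whose diagonals $x\mapsto H(x+l,x)$ are almost periodic sequences. Part (c) needs no moment condition.

The next lemma explains the name capacity.

\begin{lemma}[Limits of currents]\label{lem:lim}
Let $H_j\to H'$, and let $0\le\Lambda_j\le1$ be operators such that $[H_j,\Lambda_j]$ tends to $0$ weakly. Then there are a subsequence and a measurable function $s$ with $|s|\le\mC_{H'}$ such that, for all continuous $g$,
\[
\lim_{j\to\infty}2\pi\tr(\Lambda_j\,g(H_j)I_{H_j})=\int_\R\rd E\;g(E)s(E).
\]
\end{lemma}

\begin{proof}
Along a subsequence, $\Lambda_j$ converges weakly to some $\Lambda'$ with $0\le\Lambda'\le1$. Passing to the limit in $(H_jF,\Lambda_jG)-(F,\Lambda_jH_jG)$, we get $[H',\Lambda']=0$. Since $g(H_j)$ converges strongly to $g(H')$, the operators $g(H_j)I_{H_j}$ converge in trace norm to $g(H')I_{H'}$. So the traces converge to $\tr(\Lambda'g(H')I_{H'})$. By Lemma \ref{lem:trace}, the claim holds with $s(E):=\tr(\Lambda'(E)D_{H'}(E))$. Proposition \ref{prop:T} (a) gives $|s|\le\mC_{H'}$.
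\end{proof}

\begin{thm}[Right and left limits]\label{thm:limits}
Let $H$ be admissible. If $H'$ is a right limit of $H$, then $m_{R,H}\le\mC_{H'}$. If $H'$ is a left limit of $H$, then $m_{L,H}\le\mC_{H'}$.
\end{thm}

\begin{proof}
Let $H^{(n_j)}\to H'$. Put $\kappa:=R$ if $n_j\to+\infty$ and $\kappa:=L$ if $n_j\to-\infty$. Fix $r\in\N$ and let $M:=\{E\,|\,m_{\kappa,H}(E)\ge r\}$, which is a bounded set. We have to show that $\mC_{H'}\ge r$ on $M$.

By the Gram-Schmidt procedure, there are $F_1,\dots,F_r\in\ran P_\kappa^+$ whose fibers are orthonormal for $E\in M$ and zero for $E\notin M$. We define, as a weak integral,
\[
\Lambda:=\frac1{2\pi}\sum_{i=1}^r\int_0^\infty\rd t\;(\e^{\ii tH}F_i,\cdot)\,\e^{\ii tH}F_i.
\]
For all $G\in\fH$, Plancherel's theorem and Bessel's inequality give
\begin{equation}\label{pauli}
\frac1{2\pi}\sum_{i=1}^r\int_\R\rd t\;|(\e^{\ii tH}F_i,G)|^2
=\sum_{i=1}^r\int_\R\rd E\;|(F_i(E),G(E))|^2\le\|G\|^2.
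\end{equation}
Hence, $\Lambda$ is well defined and $0\le\Lambda\le1$. Conjugation by $\e^{\ii sH}$ moves the lower limit of integration to $s$, so
\[
\ii[H,\Lambda]=-\frac1{2\pi}\sum_{i=1}^r(F_i,\cdot)F_i.
\]
As $\Theta^{-n}F_i$ tends to $0$ weakly for $|n|\to\infty$, so does $[H^{(n)},\Lambda^{(n)}]$. Thus Lemma \ref{lem:lim} applies to $H^{(n_j)}$ and $\Lambda^{(n_j)}$.

It remains to compute the current. For every $X\in\mL^1(\fH)$, we have
\[
2\pi\tr(\Lambda X)=\sum_{i=1}^r\int_0^\infty\rd t\;(\e^{\ii tH}F_i,X\e^{\ii tH}F_i).
\]
For $X$ of rank one, this is the definition of $\Lambda$, and \eqref{pauli} allows us to sum over a singular value decomposition. Let $Q_n:=\Theta^nQ_R\Theta^{-n}$ and $X:=g(H)\,\ii[Q_n,H]$ with continuous $g$. The integrand is then the derivative of $(F_i,g(H)\e^{-\ii tH}Q_n\e^{\ii tH}F_i)$. Since $Q_n-Q_R$ has finite rank, $\mu^+(Q_n)=P_R^+$. Therefore,
\[
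2\pi\tr(\Lambda^{(n)}g(H^{(n)})I_{H^{(n)}})=2\pi\tr(\Lambda X)
=\sum_{i=1}^r(F_i,g(H)(P_R^+-Q_n)F_i).
\]
If $\kappa=R$, then $P_R^+F_i=F_i$ and $Q_{n_j}F_i\to0$, so the right hand side tends to $r\int_M\rd E\,g(E)$. If $\kappa=L$, then $P_R^+F_i=0$ and $Q_{n_j}F_i\to F_i$, and the limit is $-r\int_M\rd E\,g(E)$. The function $s$ of Lemma \ref{lem:lim} is thus $\pm r1_M$, and $r1_M\le\mC_{H'}$.
\end{proof}

\begin{corollary}[Perfect transmission]\label{cor:perfect}
Let $H$ be admissible.
\begin{enumerate}
\item If $H$ is a right or a left limit of itself, then $\mT=\mC=\min\{m_L,m_R\}$.
\item If $H$ is recurrent, then $P_R^+=P_L^-$, $P_L^+=P_R^-$, and $\mT=\mC=m_L=m_R=m/2$. In particular, $m$ is even-valued and integrable.
\item If $H$ is recurrent and $H'$ is a right or a left limit of $H$, then $m_H\le m_{H'}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $H$ is a right limit of itself, Theorem \ref{thm:limits} and Proposition \ref{prop:T} (c) give $m_R\le\mC\le\min\{m_L,m_R\}$. By Proposition \ref{prop:T} (d), $\mT=m_R$ and $P_R^+\le P_L^-$. For a left limit, we get $\mT=\mC=m_L$ and $P_L^+\le P_R^-$. This proves (a). It also proves (b), because the two inequalities between projections add up to an equality. Finally, $m_H/2\le\mC_{H'}\le m_{H'}/2$ gives (c).
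\end{proof}

\begin{remark}
Theorem \ref{thm:limits} uses neither $\Gamma$ nor the dimension of $\C^2$. For a scalar Jacobi matrix, there is at most one channel on each side. The theorem then says that right limits are dynamically reflectionless wherever $m_R=1$, which by \cite{BRS} is a form of Remling's theorem \cite{Remling}. Corollary \ref{cor:perfect} (c) extends the theorem of Last and Simon \cite{LS} and its matrix version \cite{OC} to infinite range.
\end{remark}

\section{Heat flux}\label{sec:flux}

In this section, we compute the heat flux, which is defined as in \cite[Section 6]{A}.

\begin{definition}[R/L mover heat flux]
Let $H$ be admissible and let $\omega$ be an R/L mover state with 2-point operator $T$. The flux observable, the heat flux out of the left reservoir, and the entropy production rate are
\[
\Phi:=-\frac\ii2[H,H_L],\qquad J:=\omega(b(\Phi)),\qquad\sigma:=(\beta_R-\beta_L)J.
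\]
We also set $J_{ac}:=-\tr(T1_{ac}(H)\Phi)$ and $J_s:=-\tr(T1_s(H)\Phi)$.
\end{definition}

The operator $\Phi$ is of trace class because $[Q_L,H]$ is. It is off-diagonal with respect to $Q_L$, so $\tr\Phi=0$, and \eqref{bA} gives $J=J_{ac}+J_s$. If $[H,\Theta^d]=0$, we denote by $e_1\le\dots\le e_{2d}$ the band functions of $H$ (see Appendix \ref{app:mmo}).

We can now state the main result.

\begin{thm}[R/L mover heat flux]\label{thm:main}
Let $H$ be an admissible Hamiltonian, $\rho$ a Fermi function, and $\beta_L,\beta_R\in\R$. In every R/L mover state, and hence in every NESS, the following holds.
\begin{enumerate}
\item The singular contribution $J_s$ vanishes, and
\[
J=\frac1{4\pi}\int_\R\rd E\;E\,\Delta(E)\,\mT(E)=\lim_{t\to\infty}\bar\omega_t(b(\Phi)).
\]
\item If $H$ is recurrent, then
\[
J=\frac1{8\pi}\int_\R\rd E\;E\,\Delta(E)\,m(E).
\]
\item If $[H,\Theta^d]=0$, the band functions are absolutely continuous, and
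\[
J=\frac14\sum_{j=1}^{2d}\int_{-\pi}^\pi\frac{\rd k}{2\pi}\;e_j(k)\,|e_j'(k)|\,\Delta(e_j(k)).
\]
For $d=1$, this is \eqref{old} with $e:=e_2$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We apply Lemma \ref{lem:trace} to $A:=H_L$, for which $\ii[A,H]=2\Phi$. Its part (b) gives $J_s=0$. Since $\mu^\pm$ are homomorphisms, $\mu^\pm(H_L)=HP_L^\pm$, and so $\mu^+(H_L)-\mu^-(H_L)=-HD$. Its part (a) now yields
\[
J_{ac}=\frac1{4\pi}\int_\R\rd E\;E\,\tr(T(E)D(E)).
\]
By \eqref{RL} and Proposition \ref{prop:T} (b), the trace equals $(\rho(\beta_RE)-\rho(\beta_LE))\mT(E)$. By Theorem \ref{thm:ness}, all limit points of the bounded function $\bar\omega_t(b(\Phi))$ are equal to the resulting integral, so its limit exists.

(b) Insert $\mT=m/2$ from Corollary \ref{cor:perfect} (b).

(c) Combine (b) with Propositions \ref{prop:classes} (a) and \ref{prop:bands}. For $d=1$, the condition $\Gamma H\Gamma=-H$ implies $e_1(k)=-e_2(-k)$. As $E\Delta(E)$ is even, the two bands contribute equally.
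\end{proof}

\begin{remark}
Without singular continuous spectrum, part (a) is the Landauer-B\"uttiker formula of \cite{AJPP,Nenciu} in selfdual form. In the situation of Proposition \ref{prop:classes} (b), Corollary \ref{cor:perfect} (c) shows that $m$, and therefore $J$, is the same for all $\xi\in\Omega$.
\end{remark}

In the following examples, $\sigma_0,\dots,\sigma_3$ are the identity and the Pauli matrices, and the symbol of a translation invariant $H$ is written $\sum_\alpha u_\alpha\sigma_\alpha$. Then $e=u_0+|u|$, where $|u|^2:=u_1^2+u_2^2+u_3^2$.

\begin{example}[Flat pieces]
Let $u_0=u_2=\sin k$ and $u_1=u_3=0$. Then $e=\sin k+|\sin k|$ vanishes on half of the circle, and this model is excluded by the velocity condition of \cite{A}. Theorem \ref{thm:main} gives $J=\frac1{2\pi}\int_0^2\rd E\,E\Delta(E)$.
\end{example}

\begin{example}[Long range Kitaev chain]\label{ex:kitaev}
For $\alpha>1$ and $\gamma,\lambda\in\R$, let $u_0=u_1=0$ and
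\[
u_2(k)=-2\gamma\sum_{n\ge1}\frac{\sin(nk)}{n^\alpha},\qquad
u_3(k)=\lambda+2\sum_{n\ge1}\frac{\cos(nk)}{n^\alpha}.
\]
The coupling $H_{LR}$ is the tensor product of a fixed $2\times2$ matrix with the Hankel matrix $[(i+j+n_0)^{-\alpha}]_{i,j\ge0}$, where $n_0:=x_R-x_L+2$. The latter is a positive multiple of $\int_0^\infty\rd s\,s^{\alpha-1}[\e^{-s(i+j+n_0)}]_{i,j\ge0}\ge0$ and has finite trace. Hence, \eqref{old} holds for all $\alpha>1$, although $e'$ may be unbounded.

Moreover, $e=|u|$ is never constant. Indeed, by dominated convergence, $n^\alpha$ times the $n$-th Fourier coefficient of $|u|^2$ tends to $2u_3(0)$. If $|u|$ were constant, we would get $u_3(0)=0$ and then $|u|=|u|(0)=0$, which is false.
\end{example}

\begin{example}[XY chain in an aperiodic field]
Let $H=({\rm Re}\,\theta+v)\sigma_3-\gamma({\rm Im}\,\theta)\sigma_2$, where $\gamma\in\R$ and the real sequence $v$ is almost periodic or, more generally, is sampled continuously along a minimal system. Then $H$ is recurrent. By \eqref{K}, $D(E)$ has rank at most $4$, so $m=\|D\|_1\in\{0,2,4\}$. Therefore,
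\[
J=\frac1{4\pi}\int_{\{m=2\}}\rd E\;E\Delta(E)+\frac1{2\pi}\int_{\{m=4\}}\rd E\;E\Delta(E).
\]
\end{example}

We next characterize the chains which conduct heat.

\begin{thm}[Nonvanishing heat flux]\label{thm:pos}
Let $H$ be admissible, $\rho$ strictly increasing, and $\beta_L<\beta_R$. Then $J\ge0$, and the following holds.
\begin{enumerate}
\item $J>0$ if and only if $P_R^+\ne P_R^-$.
\item If $H$ is recurrent, $J>0$ if and only if $1_{ac}(H)\ne0$.
\item If $[H,\Theta^d]=0$ for some $d\in\N$, $J>0$ if and only if some band function is not constant, that is, if and only if the spectrum of $H$ is an infinite set.
\end{enumerate}
\end{thm}

\begin{proof}
We have $E\Delta(E)>0$ for $E\ne0$. So $J\ge0$, with equality exactly when $\mT=0$. By Proposition \ref{prop:T} (b), $\mT=0$ means that $P_R^+P_L^-=0=P_L^+P_R^-$, which is equivalent to $P_R^+=P_R^-$. This proves (a), and (b) follows from $\mT=m/2$. For (c), Proposition \ref{prop:bands} shows that $\int\rd E\,m(E)$ is the sum of the total variations of the $e_j$, and the spectrum is the union of their ranges.
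\end{proof}

\begin{corollary}[Strict positivity of the entropy production rate]
Let $\rho$ be strictly increasing and $\beta_L<\beta_R$. A recurrent Hamiltonian has $\sigma>0$ if and only if it has some absolutely continuous spectrum. In particular, $\sigma>0$ in Example \ref{ex:kitaev} for all $\alpha>1$ and $\gamma,\lambda\in\R$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:pos} to $\sigma=(\beta_R-\beta_L)J$.
\end{proof}

Finally, one may ask whether \eqref{new} holds for every admissible Hamiltonian which is almost periodic in operator norm, or for couplings beyond the trace class. Part (a) below answers the first question in the negative. It shows that the trace norm in Definition \ref{def:rec} cannot be replaced by any other Schatten norm. The construction is a periodized form of the Weyl-von Neumann-Kuroda theorem \cite{Kuroda}. Part (b) shows that the right hand side of \eqref{new} can diverge as soon as the trace class is left.

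\begin{proposition}[Sharpness]\label{prop:sharp}
Let $x_L=x_R=0$.
\begin{enumerate}
\item There is a Hamiltonian $H$, a norm limit of periodic Hamiltonians of finite range, such that $[Q_L,H]=0$, $1_{ac}(H)\ne0$, and, for all $p>1$,
\[
\lim_{N\to\infty}\big(\|H^{(\pm4^N)}-H\|+\|(H^{(\pm4^N)}-H)_{LR}\|_p\big)=0.
\]
In particular, $H$ is admissible and $J=0$, while $m\ne0$.
\item There is a translation invariant Hamiltonian with $H_{LR}\in\mL^p$ for all $p>1$ and $\int_1^2\rd E\,m(E)=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases, $H$ is the doubling of an operator $h$.

(a) Let $\mathbb A$ consist of the number $3$ and of all numbers $x=2\cdot4^j+\sum_{0\le l<j}c_l4^l$ with $j\ge0$ and $c_l\in\{0,1\}$. We identify $\ell^2(\mathbb A)$ with $L^2([0,1])$ as follows. The vector $\delta_3$ is the constant function $1$, and $\delta_x$ is the normalized Haar function of the dyadic interval of length $2^{-j}$ with left endpoint $\sum_{l<j}c_l2^{-l-1}$. For $x\in\Z$ with $4$-adic digits $x_0,x_1,\dots$, put
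\[
v_j(x):=\sum_{l<j,\;x_l=1}2^{-l-1},\qquad v:=\lim_{j\to\infty}v_j.
\]
Then $v_j$ has period $4^j$, and the limit is uniform.

Let $g_j$ be multiplication by $2^{-j}\lfloor2^jE\rfloor$ on $L^2([0,1])$, and let $\mathbb A_j:=\mathbb A\cap[0,4^j)$. For $j\ge1$, the space $\ell^2(\mathbb A_j)$ consists of the step functions of mesh $2^{-j}$. It has dimension $2^j$ and reduces $g_j$. For $x\in\mathbb A\setminus\mathbb A_j$, we have $g_j\delta_x=v_j(x)\delta_x$. Since $g_0=v_0=0$, it follows that, for $j\ge1$, the operator
\[
y_j:=(g_j-v_j)-(g_{j-1}-v_{j-1})
\]
on $\ell^2(\mathbb A)$ acts in $\ell^2(\mathbb A_j)$ and vanishes on its complement. Moreover, $\|y_j\|\le2^{1-j}$, so $\|y_j\|_p\le2^{1-j+j/p}$. We extend $y_j$ by zero to $\fh$ and set
\[
Y_j:=\sum_{l\in\Z}\theta^{l4^j}y_j\theta^{-l4^j},\qquad h:=v+\sum_{j\ge1}Y_j.
\]
The operator $Y_j$ is a direct sum of copies of $y_j$ over the blocks $[l4^j,(l+1)4^j)$. Thus the series converges in norm, $h$ is a norm limit of periodic operators of finite range, and $h$ does not couple the sites $x<0$ to the sites $x\ge0$.

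For $l\ne0$, the set $\mathbb A_j+l4^j$ is disjoint from $\mathbb A$, since its elements are negative or have a digit $2$ or $3$ which is not the leading one. So $\ell^2(\mathbb A)$ reduces $h$, and there $h$ equals $v+\sum_jy_j=\lim_jg_j$. This is multiplication by $E$, and hence $1_{ac}(H)\ne0$.

A translation by $\pm4^N$ leaves $v_N$ and $Y_1,\dots,Y_N$ unchanged, which gives the convergence in norm. In any translate of $Y_j$, at most one block couples the two reservoirs. Hence $\|(H^{(\pm4^N)}-H)_{LR}\|_p\le2\sum_{j>N}\|y_j\|_p\to0$ for $p>1$.

(b) Let $\varphi\ge0$ be smooth, supported in $(1,2)$, and with maximum $1$. Let $h$ have the symbol $u(k):=1+\sum_{j\ge1}j^{-1}\varphi(2^jk)$ on $[-\pi,\pi]$. By Peller's theorem \cite[Chapter 6]{Peller}, for $1<p<\infty$ the coupling lies in $\mL^p$ if
\[
\iint\rd k\,\rd k'\;\frac{|u(k)-u(k')|^p}{|\e^{\ii k}-\e^{\ii k'}|^2}<\infty.
\]
The bumps have disjoint supports, so at most two of them contribute to $u(k)-u(k')$. By scaling, the integral is therefore bounded by a constant times $\sum_jj^{-p}$. On the other hand, by the proof of Proposition \ref{prop:bands} (b), the $j$-th bump contributes at least $2/j$ to $\int_1^2\rd E\,m(E)$.
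\end{proof}

\appendix

\section{Spectral theory}\label{app:spec}

In this appendix, all operators are bounded operators on a separable Hilbert space, and $H$ is selfadjoint. By the spectral theorem, $\ran1_{ac}(H)$ is a direct integral $\int^\oplus_\R\rd E\,\fH(E)$ on which $H$ acts as multiplication by $E$. We set $m(E):=\dim\fH(E)$ and write $F(E)$ for the fiber of $1_{ac}(H)F$. An operator $T$ which commutes with $H$ also commutes with $1_{ac}(H)$, and it acts on the direct integral through fibers $T(E)$.

We use Pearson's form of the Kato-Rosenblum theorem, together with the standard intertwining property (see \cite[Theorem XI.7]{RS} and \cite[Chapters 2 and 6]{Yafaev}).

\begin{thm}[Trace class scattering]\label{thm:pearson}
Let $H_1,H_2$ be selfadjoint and $H_2A-AH_1\in\mL^1$. Then the limits $W_\pm:=\slim_{t\to\pm\infty}\e^{-\ii tH_2}A\e^{\ii tH_1}1_{ac}(H_1)$ exist, their ranges lie in $\ran1_{ac}(H_2)$, and $\chi(H_2)W_\pm=W_\pm\chi(H_1)$ for all bounded Borel functions $\chi$.
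\end{thm}

In particular, on the $*$-algebra of all $A$ with $[A,H]\in\mL^1$, we can define
\begin{equation}\label{mu}
\mu^\pm(A):=\slim_{t\to\pm\infty}\e^{-\ii tH}A\e^{\ii tH}1_{ac}(H).
\end{equation}
These operators commute with $H$. Because their ranges lie in $\ran1_{ac}(H)$, the maps $\mu^\pm$ are $*$-homomorphisms. They vanish on compact $A$ by the Riemann-Lebesgue lemma.

Part (a) of the next lemma is a standard computation in the spirit of \cite{Kato,AJPP}. Part (b) rests on the fact that singular operators are diagonal up to small trace class perturbations \cite{CP}, which was applied to the decoupled Hamiltonian in \cite{CNWZ}. We prove both parts.

\begin{lemma}[Trace formula]\label{lem:trace}
Let $X:=\ii[A,H]\in\mL^1$, $D_A:=\mu^+(A)-\mu^-(A)$, and $[T,H]=0$. Then:
\begin{enumerate}
\item We have $\int\rd E\,\|D_A(E)\|_1\le2\pi\|X\|_1$ and
\[
\tr(T1_{ac}(H)X)=\frac1{2\pi}\int_\R\rd E\;\tr(T(E)D_A(E)).
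\]
\item $\tr(T1_s(H)X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=\sum_j(F_j,\cdot)G_j$ with $\sum_j\|F_j\|\|G_j\|=\|X\|_1$.

(a) Put $K(E):=\sum_j(F_j(E),\cdot)G_j(E)$. The Cauchy-Schwarz inequality gives $\int\rd E\,\|K(E)\|_1\le\|X\|_1$, and
\[
\tr(T1_{ac}(H)X)=\sum_j(F_j,T1_{ac}(H)G_j)=\int_\R\rd E\;\tr(T(E)K(E)).
\]
So it suffices to prove that
\begin{equation}\label{K}
D_A(E)=2\pi K(E).
\end{equation}
Let $F,G\in\ran1_{ac}(H)$ have fibers of norm at most $1$. The function $t\mapsto(F_j,\e^{\ii tH}G)$ is the Fourier integral of $(F_j(E),G(E))$, so its $L^2$-norm is at most $\sqrt{2\pi}\|F_j\|$. The same applies to $G_j$ and $F$. Since $\e^{-\ii tH}X\e^{\ii tH}$ is the derivative of $\e^{-\ii tH}A\e^{\ii tH}$, Parseval's identity gives, with absolute convergence,
\[
(F,D_AG)=\sum_j\int_\R\rd t\;(\e^{\ii tH}F,G_j)(F_j,\e^{\ii tH}G)=2\pi\int_\R\rd E\;(F(E),K(E)G(E)).
\]
Replace $G$ by $1_M(H)G$ for arbitrary Borel sets $M$, and let $F,G$ run through a countable family whose fibers are total in almost every $\fH(E)$. This yields \eqref{K}.

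(b) Let $n\in\N$. By inner regularity, there is a compact Lebesgue null set $Z$ with $\|(1_s(H)-1_Z(H))F_j\|\le1/n$ for $j\le n$. Cover $Z$ by finitely many disjoint intervals $U_l$ of total length at most $n^{-2}$, and pick $\lambda_l\in U_l$. Let $\Pi_{n,l}$ be the orthogonal projection onto the span of the vectors $1_{Z\cap U_l}(H)F_j$ with $j\le n$. Then $\Pi_n:=\sum_l\Pi_{n,l}$ is a projection of finite rank, and $\Pi_n\le1_s(H)$. Its range contains $1_Z(H)F_j$ for $j\le n$, so $\Pi_nF_j\to1_s(H)F_j$ for each $j$. Also, $\|(H-\lambda_l)\Pi_{n,l}\|_1\le n|U_l|$, which gives $\|[H,\Pi_n]\|_1\le2/n$. With $Y:=T1_s(H)A$, we have $T1_s(H)X=\ii[Y,H]$. By dominated convergence and the cyclicity of the trace,
\[
\tr(T1_s(H)X)=\lim_{n\to\infty}\tr(\Pi_n\,\ii[Y,H])=\lim_{n\to\infty}\ii\tr(Y[H,\Pi_n])=0.\qedhere
\]
\end{proof}

\section{Matrix multiplication operators}\label{app:mmo}

In this appendix, $H$ is admissible and commutes with $\Theta^d$. Grouping the sites into cells of length $d$, we regard $H$ as the convolution on $\ell^2(\Z,\C^{2d})$ with matrices $A_n$. After Fourier transformation, $H$ is multiplication by the Hermitian matrix function $\widehat H(k)=\sum_nA_n\e^{\ii nk}$. Its eigenvalues $e_1(k)\le\dots\le e_{2d}(k)$ are the band functions.

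\begin{proposition}[Band functions]\label{prop:bands}\leavevmode
\begin{enumerate}
\item The symbol $\widehat H$ and the band functions are absolutely continuous on the circle.
\item For all bounded Borel functions $g$,
\[
\int_\R\rd E\;g(E)m(E)=\sum_{j=1}^{2d}\int_{-\pi}^\pi\rd k\;g(e_j(k))\,|e_j'(k)|.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) This also follows from Peller's description of trace class Hankel operators \cite{Peller}, but there is a direct argument. Let $Q$ project onto the cells of nonnegative index, and write $\ii[Q,H]=\sum_j(F_j,\cdot)G_j$ with $\sum_j\|F_j\|\|G_j\|<\infty$. The matrix function $\sum_j\widehat G_j(k)\widehat F_j(k)^*$ is integrable. Its $n$-th Fourier coefficient is the sum of the blocks on the $n$-th diagonal of $\ii[Q,H]$, which equals $\ii nA_n$. So this function is the distributional derivative of $\widehat H$. The claim on the $e_j$ follows from Weyl's inequality $|e_j(k)-e_j(k')|\le\|\widehat H(k)-\widehat H(k')\|$.

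(b) By a measurable diagonalization of $\widehat H(k)$, the operator $H$ is unitarily equivalent to the direct sum of the multiplications by the $e_j$. It thus suffices to treat multiplication by one real absolutely continuous function $e$ on a compact interval. The area formula \cite[Chapter 3]{Leoni} states that, for Borel sets $U$ and Borel functions $g\ge0$,
\begin{equation}\label{area}
\int_U\rd k\;g(e(k))\,|e'(k)|=\int_\R\rd E\;g(E)\,\#(U\cap e^{-1}(\{E\})).
\end{equation}
Let $Z$ be the set where $e'$ vanishes or does not exist. By \eqref{area}, $e(Z)$ is a null set, so $L^2(Z)$ lies in the singular subspace. The complement of $Z$ is covered by the closed sets
\[
\{k\,|\,|e(k')-e(k)|\ge|k'-k|/n\text{ whenever }|k'-k|<1/n\},\qquad n\in\N.
\]
It therefore splits into countably many Borel sets $U_l$ on each of which $e$ is injective. By \eqref{area}, the map $\psi\mapsto|e'|^{1/2}\,\psi\circ e$ is unitary from $L^2(e(U_l),\rd E)$ onto $L^2(U_l,\rd k)$, and it carries multiplication by $E$ into multiplication by $e$. The absolutely continuous multiplicity is thus $\sum_l1_{e(U_l)}$, and summing \eqref{area} over the $U_l$ completes the proof.
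\end{proof}

\end{document}
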